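\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Standing Assumptions}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\U{\mathcal{U}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\Id{\operatorname{Id}}
\def\z{\zeta}
\def\la{\lambda}
\def\QED{\hfill$\square$}

\begin{document}

\title[Marked spectral rigidity for Schr\"odinger operators]
{Marked spectral rigidity for \\ Schr\"odinger operators over expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematical subject classification:}\, 47B36, 37D20, 37C15, 34A55}
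\thanks{{\it Keywords:} Schr\"odinger cocycle, expanding map, doubling map, periodic point,
inverse spectral problem}

\begin{abstract}
We consider discrete Schr\"odinger operators whose potentials are obtained by sampling a
H\"older function along the orbits of an expanding map, and we ask whether the spectra at
the periodic points determine this function. We show that two functions have the same
periodic spectra if and only if their Schr\"odinger cocycles are conjugate by a matrix
that is H\"older in the base point and polynomial in the energy. We prove that every
function in an open and dense set is determined by its periodic spectra up to a shift
along orbits. The same is true of every trigonometric polynomial over the doubling map and
of every real analytic function over the map $x\mapsto dx$ with $d\ge 3$. No smallness or
fiber bunching is assumed. We also give an example over the full shift where uniqueness fails.
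\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Schr\"odinger operators with potentials generated by expanding or hyperbolic maps are basic
models of disorder with rapidly decaying correlations. The best known is the doubling map
model, studied for example in \cite{CS,BS,DK,DF}. General H\"older potentials were treated
in \cite{ADZ}. Each periodic orbit in the base gives a periodic operator, whose spectrum
is a finite union of intervals. These spectra lie in the almost sure essential spectrum
\cite{DF}, and they enter the proof of positivity of the Lyapunov exponent in \cite{ADZ}.
Here we address the inverse problem: do the periodic spectra, marked by their orbits,
determine the potential? This is the counterpart for such operators of the marked length
spectrum problem \cite{O,Cr}, of the recovery of a potential on a negatively curved
surface \cite{GK}, and of the classification of expanding circle maps by their
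multipliers \cite{SS}.

The spectrum of one periodic operator determines its potential up to finitely many
possibilities \cite{K}. This rules out continuous deformations, but it does not give
uniqueness. For instance, reversing the order of the values does not change the spectrum.
Periodic spectra amount to traces of a matrix cocycle, so one may also try non-commutative
Liv\v{s}ic theory. However, the cohomology theorems of \cite{Pa,Sch,S15,S17} assume
bounded distortion or fiber bunching, and they need more information than traces. The
results on traces in \cite{CL} and \cite{MP} concern unitary and fiber bunched cocycles
respectively. A non-constant Schr\"odinger cocycle is in general not fiber bunched at large
coupling or large energy. We are not aware of an earlier uniqueness result for a
non-constant potential.

\begin{definition}
Let $f$ be a map of a set $X$ and let $V:X\to\R$. The {\em Schr\"odinger cocycle} of $V$
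at energy $E\in\C$ is given by
$$
\A_x(E)=\begin{pmatrix} E-V(x) & -1\\ 1&0\end{pmatrix}
\quad\text{and}\quad \A^n_x(E)=\A_{f^{n-1}x}(E)\cdots \A_x(E).
$$
For a periodic point $x$ we extend the sequence $v_n=V(f^nx)$ periodically to $\Z$, and
we denote by $\sigma_V(x)$ the spectrum of the operator
$$
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+v_n\psi_n \quad\text{on }\ell^2(\Z).
$$
\end{definition}

\begin{assumptions}
Throughout the paper, $f:X\to X$ is an expanding map of a compact connected manifold or a
full one-sided shift, see Section \ref{base}. The functions $V$ and $W$ are real and
$\beta$-H\"older for some $0<\beta\le 1$, and $\A$ and $\B$ are their Schr\"odinger cocycles.
\end{assumptions}

Replacing $V$ by $V\circ f$ translates each periodic potential and leaves its spectrum
unchanged. Uniqueness can hold only up to this operation.

\begin{definition}
The functions $V$ and $W$ are {\em isospectral} if $\sigma_V(x)=\sigma_W(x)$ for every
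periodic point $x$. The function $V$ is {\em spectrally rigid} if every H\"older function
$W$ isospectral to it, with any H\"older exponent, satisfies $W\circ f^k=V\circ f^l$ for
some $k,l\ge0$.
\end{definition}

Our first theorem characterizes isospectrality for arbitrary H\"older functions.

\begin{theorem}\label{conjugacy}
The functions $V$ and $W$ are isospectral if and only if there exists a matrix polynomial
$C(x,E)=\sum_{j=0}^N C_j(x)E^j$ with real $\beta$-H\"older coefficients such that
$\det C(x,E)$ is a non-zero polynomial in $E$ independent of $x$ and
\begin{equation}\label{conj eq}
\B_x(E)\,C(x,E)=C(fx,E)\,\A_x(E)\quad\text{for all }x\in X\text{ and }E\in\C.
\end{equation}
\end{theorem}

Thus isospectral families are related by a transformation of Darboux type and of finite
order, compare \cite[Chapter 11]{T}. In particular, their cocycles are H\"older
cohomologous at all but finitely many complex energies.

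To state the uniqueness results we first remove the freedom of shifting.

\begin{definition}
A point $x$ is a {\em branch point} of $V$ if there is $x'$ with $fx'=fx$ and
$V(x')\ne V(x)$. The function $V$ is {\em reduced} if it has a branch point.
\end{definition}

We will see that constants are spectrally rigid, and that any other $V$ equals
$V_0\circ f^k$ for a unique $k\ge0$ and a unique reduced $V_0$. So $V$ is spectrally rigid
exactly when $V_0$ is the only reduced function isospectral to $V_0$. The uniqueness results
rest on the following explicit formula.

\begin{proposition}\label{formula}
Suppose that $V$ and $W$ are reduced and isospectral. Then there exist a real number
$c\ne0$ and a $\beta$-H\"older function $u$ such that $W=V+u\circ f-u$ and
\begin{equation}\label{u}
u(x)=\frac{1-c}{2}\,\bigl(V(x)-V(x')\bigr)
\quad\text{whenever } fx=fx' \text{ and } V(x)\ne V(x').
\end{equation}
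\end{proposition}

\begin{theorem}\label{generic}
There exists an open set $\U\subset C^0(X)$ in which every H\"older function is spectrally
rigid, and such that $\U\cap C^\beta(X)$ is dense in $C^\beta(X)$ for each $0<\beta\le1$.
If $X$ is a manifold, then $\U\cap C^k(X)$ is also dense in $C^k(X)$ for $1\le k\le\infty$.
\end{theorem}

This result is global: the second function $W$ is not assumed to be close to $V$, to lie
in $\U$, or to be as regular as $V$. The next theorem gives a criterion that can be checked
for a given function.

\begin{theorem}\label{dense}
Suppose that the branch points of $V$ are dense in $X$. Then at most one reduced function
$W\ne V$ is isospectral to $V$. If in addition $V$ takes three distinct values on some
fiber $f^{-1}(y)$, then $V$ is spectrally rigid.
\end{theorem}

The second function can exist, and so spectral rigidity does not hold for all $V$.

\begin{proposition}\label{example}
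Let $f$ be the full shift on the symbols $\pm1$, and let $\alpha\ne\gamma$ be non-zero real
numbers. Then
$$
V(x)=\alpha x_0+\gamma x_1\quad\text{and}\quad W(x)=\gamma x_0+\alpha x_1
$$
are distinct reduced isospectral functions, and every point is a branch point for both.
\end{proposition}

Finally, we turn to analytic potentials. Part (ii) below includes the standard doubling map
model $V(x)=\la\cos 2\pi x$ at every coupling $\la$.

\begin{theorem}\label{analytic}
Let $V$ be real analytic.
\begin{itemize}
\item[(i)] If $f$ is a real analytic expanding map of odd degree, or if $f(x)=dx$ on $\R/\Z$
with $d\ge3$, then $V$ is spectrally rigid.
\item[(ii)] If $f(x)=2x$ on $\R/\Z$ and $V$ is a trigonometric polynomial, then $V$ is
spectrally rigid.
\item[(iii)] If $f(x)=2x$ on $\R/\Z$, then $\la V$ is spectrally rigid for all but finitely
many $\la\in\R$.
\end{itemize}
\end{theorem}

Two questions remain open. We do not know whether every H\"older function over an expanding
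map of a connected manifold is spectrally rigid; in particular, we know of no exceptional
coupling in (iii). Also, our method does not cover invertible hyperbolic systems.

The proof of Theorem \ref{conjugacy} follows the scheme of Parry \cite{Pa} and Schmidt
\cite{Sch} in the form given by Sadovskaya \cite{S15,S17}: a conjugacy is chosen at one
periodic point and is then matched along homoclinic orbits. Reading the homoclinic data off
the traces of long periodic orbits is an idea used by Ceki\'c and Lefeuvre \cite{CL} and by
Marshall Reber and Pavez-Molina \cite{MP}. In place of fiber bunching we use analytic
dependence on the energy. We compare the cocycles only at energies where they are elliptic
at a fixed point. There the homoclinic data are scattering coefficients, and those of $V$
and $W$ differ by one unimodular factor. Since a homoclinic orbit of an expanding map lands
on the fixed point in finite time, this factor is a rational function. Its first two Taylor
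coefficients at infinite energy give \eqref{u}.

\section{Expanding systems in the base}\label{base}

\noindent{\bf Expanding maps.}
Let $X$ be a compact connected Riemannian manifold of positive dimension without boundary.
A $C^1$ map $f:X\to X$ is {\it expanding} if there is $0<\theta<1$ such that
$\|Df(v)\|\ge\theta^{-1}\|v\|$ for all tangent vectors $v$. Such a map is a covering with
$d\ge2$ sheets, and we call $d$ its degree.
\vskip.2cm

\noindent{\bf Full shifts.}
Here $X$ is the set of sequences $x=(x_n)_{n\ge0}$ in $d\ge2$ symbols and $(fx)_n=x_{n+1}$.
For a fixed $0<\theta<1$, the distance between $x\ne y$ is $\theta^n$, where $n$ is the
first index with $x_n\ne y_n$.
\vskip.2cm

\noindent{\bf Common properties.}
We use the following standard facts, see \cite{Sh} and \cite[Chapter 4]{PU}.
\begin{itemize}
\item[(E1)] There is $r>0$ such that $f$ is injective on each ball of radius $r$, and for
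each $y\in X$ there is a $\theta$-Lipschitz {\it inverse branch} $g_y:B(fy,r)\to X$ with
$g_y(fy)=y$ and $f\circ g_y=\Id$.
\item[(E2)] If $U$ is open and non-empty, then $f^n(U)=X$ for all large $n$.
\item[(E3)] The set of fixed points is finite and non-empty, and periodic points are dense.
\item[(E4)] (Liv\v{s}ic theorem \cite{Liv}.) A $\beta$-H\"older function with zero sum over
each periodic orbit equals $u\circ f-u$ for some $\beta$-H\"older function $u$.
\end{itemize}
\vskip.1cm

\noindent{\bf Homoclinic orbits.}
We choose a fixed point $p$ once and for all. By (E2), the set $X_0=\bigcup_n f^{-n}(p)$ is
dense. A {\it past} of a point $x$ is a sequence $(z_n)_{n\le0}$ such that $z_0=x$,
$\,fz_{n-1}=z_n$, and $z_n\to p$ as $n\to-\infty$. By (E1), $z_{n-1}=g_p(z_n)$ for all
sufficiently negative $n$, and so $\dist(z_n,p)=O(\theta^{|n|})$. Every point has a past, since
by (E2) it has an iterated preimage in $B(p,r)$. Composing the inverse branches along a past
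of $x_0$, we obtain for each $x\in B(x_0,r)$ a past $z(x)$ with
\begin{equation}\label{pasts}
\dist(z_n(x),z_n(y))\le\theta^{|n|}\dist(x,y).
\end{equation}
A {\it homoclinic orbit} $z=(z_n)_{n\in\Z}$ consists of a past of a point $z_0\in X_0$ and
of its forward orbit. Thus $z_n=p$ for all large $n$. The constant orbit at $p$ is allowed.
\vskip.2cm

\noindent{\bf Reduced functions.}
If $V$ is not reduced, then $V=V_1\circ f$, where $V_1$ is locally the composition of $V$
with an inverse branch and so is H\"older. A function of the form $V_k\circ f^k$ is constant
on $f^{-k}(p)$. Since $X_0$ is dense, for non-constant $V$ this process stops and gives
$V=V_0\circ f^k$ with $V_0$ reduced. Uniqueness of $k$ and $V_0$ follows from surjectivity of $f$.

\section{Proof of Theorem \ref{conjugacy}}\label{proof conj}

\subsection{Periodic spectra and traces}

\begin{lemma}\label{traces}
The functions $V$ and $W$ are isospectral if and only if $\tr\A^n_x(E)=\tr\B^n_x(E)$ for all
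$E$ whenever $f^nx=x$. In this case $W^j-V^j$ has zero sum over each periodic orbit for $j=1,2,3$.
\end{lemma}

\begin{proof}
Let $f^nx=x$. The trace $T(E)=\tr\A^n_x(E)$ is a monic polynomial of degree $n$. By Floquet
theory \cite[Chapter 7]{T}, $\sigma_V(x)=\{E\in\C: T(E)\in[-2,2]\}$. So equal traces give
equal spectra.

Outside $\sigma_V(x)$ the matrix $\A_x^n(E)$ has one eigenvalue $\mu_V(E)$ of modulus greater
than one. It is holomorphic, $|\mu_V|\to1$ at $\sigma_V(x)$, and $\mu_V(E)/E^n\to1$ at infinity.
If $\sigma_V(x)=\sigma_W(x)$, then $\mu_V/\mu_W=1$ by the maximum principle, and hence the
traces are equal.

Passing to a multiple of the period, we may assume that $n\ge4$. Then $T(E)-2$ is the
characteristic polynomial of $H$ acting on $n$-periodic sequences. The traces of the first
three powers of this matrix are $\sum v_j$, $\,\sum v_j^2+2n$, and $\sum v_j^3+6\sum v_j$.
This gives the last claim.
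\end{proof}

If \eqref{conj eq} holds and $f^nx=x$, then $\A^n_x(E)$ and $\B^n_x(E)$ are conjugate for all
but finitely many $E$. So they have the same trace, and $V$ and $W$ are isospectral.

In the rest of the section we assume that $V$ and $W$ are isospectral. Then $V(p)=W(p)$.
Subtracting this constant from both functions only translates the energy, so we assume that
\begin{equation}\label{normalization}
V(p)=W(p)=0.
\end{equation}
If $V\equiv0$, then $W^2$ vanishes at all periodic points by Lemma \ref{traces}, and so
$W\equiv0$. Thus constants are spectrally rigid, and for them we take $C=\Id$.
From now on $V$ is non-constant.

\subsection{Jost solutions}
We recall the scattering theory that we need, compare \cite[Chapter 10]{T}. We write
$E=\z+\z^{-1}$ and set
$$
M=\A_p=\B_p=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
e_-=\begin{pmatrix}1\\ \z\end{pmatrix},\qquad e_+=\begin{pmatrix}1\\ \z^{-1}\end{pmatrix},
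$$
so that $Me_\pm=\z^{\pm1}e_\pm$. We fix $R>1$ with $R^2\theta^\beta<1$.

Let $v=(v_n)_{n\in\Z}$ be a real sequence such that $v_n=O(\theta^{\beta|n|})$ and $v_n=0$ for
all large $n$. We consider the equation
\begin{equation}\label{volterra}
\chi_n=1-\sum_{j<n}\bigl(\z+\z^3+\dots+\z^{2(n-j)-1}\bigr)\,v_j\,\chi_j .
\end{equation}
For $|\z|\le R$ and $n\le n_0$ the bracket is bounded by $k_j=(n_0-j)R^{2(n_0-j)}$, and
$K=\sum_{j<n_0}k_j|v_j|$ is finite. The $m$-th term of the series obtained by iterating
\eqref{volterra} is bounded by $K^m/m!$. So this series defines a solution $\chi_n(\z)$ which
is holomorphic for $|\z|<R$, is real for real $\z$, depends only on $v_j$ with $j<n$, and
tends to $1$ as $n\to-\infty$. For $|\z|<1$ the bracket is also bounded by $|\z|/(1-|\z|^2)$.
So for such $\z$ the numbers $\chi_n$ are bounded uniformly in $n$, and they are Lipschitz
functions of $v$ on bounded subsets of $\ell^1$. At $\z=0$ we have
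\begin{equation}\label{first order}
\chi_n=1-\z\sum_{j<n}v_j+O(\z^2).
\end{equation}

It follows from \eqref{volterra} that $\varphi_n=\z^{-n}\chi_n$ satisfies
$\varphi_{n+1}+\varphi_{n-1}+v_n\varphi_n=E\varphi_n$. If $v_j=0$ for $j\ge m$, then for
$n\ge m-1$
\begin{equation}\label{ab}
\varphi_n=a\,\z^{-n}+b\,\z^{n},
\end{equation}
where
$$
a=1-\frac{\z}{1-\z^2}\sum_j v_j\chi_j \quad\text{and}\quad
b=\frac{\z}{1-\z^2}\sum_j \z^{-2j}v_j\chi_j .
$$
Only finitely many terms with $j>0$ are non-zero. Hence $a$ and $b$ are meromorphic in the
whole disk $|\z|<R$, including the origin, and their only possible poles are $0$ and $\pm1$.

Let $v'$ be another such sequence, with corresponding $\chi'$, $\varphi'$, $a'$, $b'$. The
Wronskian $\Omega_n=\varphi_{n+1}\varphi'_n-\varphi_n\varphi'_{n+1}$ satisfies
$\Omega_n-\Omega_{n-1}=(v'_n-v_n)\varphi_n\varphi_n'$, and for $0<|\z|<1$ it tends to $0$ as
$n\to-\infty$. Therefore
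\begin{equation}\label{wronskian}
\Omega_n=\sum_{j\le n}(v_j'-v_j)\,\z^{-2j}\chi_j\chi_j' .
\end{equation}
In particular, if $k$ is the largest index $j\le n$ with $v_j\ne v_j'$, then the leading term
of $\Omega_n$ at the origin is $(v'_k-v_k)\z^{-2k}$. On the other hand, by \eqref{ab},
\begin{equation}\label{wronskian ab}
\Omega_n=(\z^{-1}-\z)(ab'-a'b)\quad\text{for all large }n.
\end{equation}
So $ab'-a'b\not\equiv0$ if $v\ne v'$. Since $v'=0$ gives $a'=1$ and $b'=0$, we obtain the following.

\begin{lemma}\label{uniqueness}
The functions $a$ and $b$ determine $v$. If $v\ne0$, then $b\not\equiv0$.
\end{lemma}

\subsection{Comparing the scattering coefficients}
By \eqref{normalization}, the discussion above applies to $v_n=V(z_n)$ for any homoclinic orbit
$z$. We denote the resulting coefficients by $a^V_z$ and $b^V_z$, and similarly for $W$.

\begin{proposition}\label{multiplier}
There exists a rational function $S$ with real coefficients such that $S(\z)S(\z^{-1})=1$ and
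\begin{equation}\label{S}
a_z^W=a_z^V\quad\text{and}\quad b_z^W=S\,b_z^V\quad\text{for every homoclinic orbit }z.
\end{equation}
\end{proposition}

\begin{proof}
Let $z$ and $z'$ be homoclinic orbits, and let $m$ be such that $z_m=z_m'=p$. We construct
periodic orbits that follow first $z$ and then $z'$. Let $G_n:B(p,r)\to X$ be the composition
of the inverse branches along $z$ that takes $z_m$ to $z_{-n}$, and let $G'_{n'}$ be defined
in the same way for $z'$. These maps are contractions, and their images shrink to $p$ as
$n,n'\to\infty$. So for large $n$ and $n'$ the map $G_n\circ G'_{n'}$ has a fixed point $y$.
With $y'=G'_{n'}(y)$ we have
$$
f^{n+m}y=y',\qquad f^{n'+m}y'=y,\qquad\text{and}\qquad y,\,y'\to p\;\text{ as }n,n'\to\infty.
$$
Since $\dist(f^jy,z_{j-n})\le\theta^{\,n+m-j}\dist(y',p)$ for $0\le j\le n+m$,
\begin{equation}\label{shadow}
\sum_{j=0}^{n+m-1}|V(f^jy)-V(z_{j-n})|\to0\quad\text{as }n,n'\to\infty .
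\end{equation}

We fix $\z$ on the unit circle that is not a root of unity. Then $E\in(-2,2)$, and $M$ is an
isometry for a suitable norm. Hence products of transfer matrices, of any length, are uniformly
bounded and uniformly Lipschitz in the potential as long as the potential stays in a bounded
subset of $\ell^1$. By \eqref{shadow}, $\A_y^{n+m}$ differs by $o(1)$ from $\A^{n+m}_{z_{-n}}$.
The latter matrix can be computed from the two solutions $\varphi$ and $\bar\varphi$, which are
asymptotic to $\z^{-j}$ and $\z^{j}$ as $j\to-\infty$. Using \eqref{ab}, we obtain in the basis
$(e_-,e_+)$
$$
\A_y^{n+m}=\Lambda^m\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix}\Lambda^n+o(1),
\quad\text{where}\quad \Lambda=\begin{pmatrix}\z^{-1}&0\\0&\z\end{pmatrix},
$$
$a=a^V_z$, and $b=b^V_z$. The same formula holds for $\A^{n'+m}_{y'}$ with $n'$, $a'=a^V_{z'}$,
and $b'=b^V_{z'}$. Setting $\tau=\z^{n+m}$ and $\tau'=\z^{n'+m}$, we get
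$$
\tr\A_y^{n+n'+2m}=2\operatorname{Re}\left(\frac{aa'}{\tau\tau'}+b\,\overline{b'}\;\frac{\tau'}{\tau}\right)+o(1).
$$
The analogous formula holds for $W$, and by Lemma \ref{traces} the left hand sides are equal.
Every point of the two-torus is a limit of $(\tau,\tau')$ along some sequence with
$n,n'\to\infty$. So the two trigonometric polynomials in $(\tau,\tau')$ coincide, that is,
\begin{equation}\label{products}
a_z^W a_{z'}^W=a_z^V a_{z'}^V\quad\text{and}\quad
b_z^W\,\overline{b_{z'}^W}=b_z^V\,\overline{b_{z'}^V}.
\end{equation}
By continuity, these identities hold on the unit circle except possibly at $\pm1$.

Taking the constant orbit for $z'$ gives $a_z^W=a_z^V$. Since $V$ is non-constant and $X_0$ is
dense, by Lemma \ref{uniqueness} there is $z'$ with $b_{z'}^V\not\equiv0$. We set
$S=b^W_{z'}/b^V_{z'}$. This function is meromorphic for $|\z|<R$ and real on the real axis.
By \eqref{products} with $z=z'$, we have $|S|=1$ on the unit circle. Then \eqref{products} gives
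$b_z^W=S\,b_z^V$ for every $z$ on the circle, and hence in the disk. Finally, on the circle
$S(\z)S(\z^{-1})=|S(\z)|^2=1$. This identity extends $S$ meromorphically to the Riemann sphere,
and so $S$ is rational.
\end{proof}

\subsection{Constructing the conjugacy}
There is a non-zero real Laurent polynomial $s$ such that
$$
S(\z)=s(\z)/s(\z^{-1}).
$$
Indeed, if $S\equiv-1$ we take $s=\z-\z^{-1}$. Otherwise we take $s=(1+S(\z))\,Q(\z)\,Q(\z^{-1})$,
where $Q$ is a real denominator of $S$. For $x\in X_0$ we define
$$
C(x,E)=(\B_x^n)^{-1}\,s(M)\,\A_x^n,\quad\text{where } f^nx=p .
$$
This does not depend on $n$, since $s(M)$ commutes with $M$. Transfer matrices have determinant
one, so $C(x,E)$ is a real matrix polynomial in $E$, and its determinant is $s(\z)s(\z^{-1})$.
Equation \eqref{conj eq} holds on $X_0$ by construction. It remains to show that the degrees
of these polynomials are bounded and that their coefficients extend to H\"older functions on $X$.

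For a past $z$, let $\Phi^V_z$ be the column $(\varphi_0,\varphi_{-1})=(\chi_0,\z\chi_{-1})$ for
the potential $(V(z_j))_{j<0}$, and similarly for $W$. Suppose that $z$ is a past of $x\in X_0$,
so that it extends to a homoclinic orbit. By \eqref{ab} and \eqref{S}, for large $n$
$$
s(M)\,\A_x^n\,\Phi_z^V=s(\z^{-1})\,a_z^V\z^{-n}e_-+s(\z)\,b_z^V\z^ne_+=s(\z^{-1})\,\B_x^n\,\Phi_z^W .
$$
Thus, for $0<|\z|<1$,
\begin{equation}\label{C Phi}
C(x,E)\,\Phi_z^V=s(\z^{-1})\,\Phi_z^W\quad\text{for every past $z$ of }x\in X_0 .
\end{equation}

We choose non-empty open sets $U$ and $U'$ with $V(U)\cap V(U')=\emptyset$, and $\ell\ge1$ such
that $f^\ell(U)=f^\ell(U')=X$. Any point $x_0\in X$ has pasts $z$ and $z'$ with
$z_{-\ell}\in U$ and $z'_{-\ell}\in U'$. The pasts $z(x)$ and $z'(x)$ from \eqref{pasts} have the
same property for $x$ near $x_0$. Let $Y^V(x,\z)$ be the matrix with columns $\Phi^V_{z(x)}$ and
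$\Phi^V_{z'(x)}$, and define $Y^W(x,\z)$ in the same way. Both matrices are holomorphic in the
unit disk. The determinant of $Y^V$ is the Wronskian $\Omega_{-1}$, so by \eqref{wronskian} it
vanishes at $\z=0$ to order at most $2\ell$. By \eqref{C Phi}, for $x\in X_0$ near $x_0$,
\begin{equation}\label{C local}
C(x,E)=s(\z^{-1})\;Y^W(x,\z)\;Y^V(x,\z)^{-1}.
\end{equation}
The right hand side is $O(|\z|^{-N})$ as $\z\to0$, where $N$ depends only on $s$ and $\ell$.
Hence $C(x,E)$ has degree at most $N$ in $E$ for every $x\in X_0$.

Now we choose distinct $\z_0,\dots,\z_N\in(0,1)$ with $\det Y^V(x_0,\z_i)\ne0$. By \eqref{pasts},
the potentials along $z(x)$ and $z'(x)$ are $\beta$-H\"older functions of $x$ with values in
$\ell^1$. So for each $\z_i$ the right hand side of \eqref{C local} is $\beta$-H\"older in a
neighborhood of $x_0$ in $X$. By Lagrange interpolation at the energies $\z_i+\z_i^{-1}$, the
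coefficients of $C(x,E)$ extend from $X_0$ to $\beta$-H\"older functions on this neighborhood.
Since $X_0$ is dense and $X$ is compact, they extend to $\beta$-H\"older functions on $X$.
Equation \eqref{conj eq} and the formula for the determinant persist by continuity.
\QED

\section{Proof of Proposition \ref{formula}}

We keep the normalization \eqref{normalization} and the function $S$ from Proposition
\ref{multiplier}. By Lemma \ref{traces} and (E4), there is a $\beta$-H\"older function $u$ with
$W-V=u\circ f-u$. We are free to add a constant to $u$.

Let $x,x'\in X_0$ satisfy $fx=fx'$. By (E1), such pairs are dense among all pairs of points with
the same image. We take homoclinic orbits $z$ and $z'$ with $z_0=x$ and $z'_0=x'$. Let $\Omega^V$
and $\Omega^W$ be the Wronskians $\Omega_0$ of these two orbits for $V$ and for $W$.
Since $z_n=z'_n$ for $n\ge1$, we have $\Omega_n=\Omega_0$ for all $n\ge0$. So
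\eqref{wronskian ab} and \eqref{S} give
\begin{equation}\label{key}
\Omega^W=S\,\Omega^V .
\end{equation}
By \eqref{wronskian} and \eqref{first order}, $\Omega^V$ is holomorphic at the origin and
\begin{equation}\label{expansion}
\Omega^V=\bigl(V(x')-V(x)\bigr)\Bigl(1-\z\sum_{j<0}\bigl(V(z_j)+V(z_j')\bigr)\Bigr)+O(\z^2).
\end{equation}
The same holds for $W$. As $V$ is reduced, $\Omega^V(0)\ne0$ for some pair $x,x'$, and so $S$ has
no pole at the origin. As $W$ is reduced, $\Omega^W(0)\ne0$ for some pair, and so $S(0)\ne0$. Thus
$$
S(\z)=c\,(1+\kappa\z)+O(\z^2)\quad\text{with real $c\ne0$ and $\kappa$.}
$$
We normalize $u$ so that $u(p)=\kappa/2$. Then
$$
\sum_{j<0}(W-V)(z_j)+\sum_{j<0}(W-V)(z_j')=u(x)+u(x')-\kappa .
$$
Substituting \eqref{expansion} into \eqref{key} and comparing the terms of orders zero and one,
we obtain
$$
\begin{aligned}
&W(x)-W(x')=c\,\bigl(V(x)-V(x')\bigr),\\
&\bigl(V(x)-V(x')\bigr)\bigl(u(x)+u(x')\bigr)=0 .
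\end{aligned}
$$
By continuity, both identities hold for all $x,x'\in X$ with $fx=fx'$. The first one can be
written as $u(x)-u(x')=(1-c)(V(x)-V(x'))$. If $V(x)\ne V(x')$, the second one gives
$u(x')=-u(x)$, and \eqref{u} follows.
\QED

\section{Proofs of Theorems \ref{generic} and \ref{dense} and of Proposition \ref{example}}

\subsection{Proof of Theorem \ref{generic}}
We fix two distinct periodic orbits $O_1$ and $O_2$ that are not fixed points, and a
non-constant homoclinic orbit $z$. The union $K$ of these three orbits is compact,
$f(K)\subset K$, and $p$ is its only non-isolated point. So we can choose a continuous map
$x\mapsto x^*$ from $K$ to $X$ such that $fx^*=fx$ and $x^*\ne x$. For a continuous function $V$
and $x\in K$ we set
$$
\eta(x)=\tfrac12\bigl(V(x)-V(x^*)\bigr),\qquad \Delta(x)=\eta(fx)-\eta(x),
$$
$$
I_i=\sum_{x\in O_i}V(x)\Delta(x),\qquad J_i=\sum_{x\in O_i}\Delta(x)^2,\qquad i=1,2.
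$$
Let $\U$ be the set of $V\in C^0(X)$ such that
\begin{itemize}
\item[(a)] $\eta$ does not vanish anywhere on $K$;
\item[(b)] $V$ is not constant along $z$;
\item[(c)] $I_1J_2\ne I_2J_1$.
\end{itemize}
This set is open in $C^0(X)$.

First we prove density. Since $f$ is injective on the set of periodic points, the points $x^*$ with
$x\in O_1\cup O_2$ are distinct and not periodic. So the values of $V$ and $\eta$ on
$O_1\cup O_2$ can be prescribed independently. If $\eta$ is non-constant on each $O_i$,
$\,V=\Delta$ on $O_1$, and $V=0$ on $O_2$, then $I_1J_2-I_2J_1=J_1J_2>0$. Hence $I_1J_2-I_2J_1$ is
a non-zero polynomial in finitely many values of $V$.

Given $V$ in one of the spaces in the theorem, we perturb it so that $\eta(p)\ne0$. Then there
is a finite subset of $K$ outside of which $\eta$ does not vanish, for $V$ and for all functions
uniformly close to it. The remaining requirements in (a), (b), (c) hold outside the zero set of a
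non-zero polynomial in finitely many values of the function. Values on a finite set can be
interpolated by a finite-dimensional family of Lipschitz functions, or of $C^\infty$ functions if
$X$ is a manifold. So an arbitrarily small further perturbation lies in $\U$.

Now let $V\in\U$ be H\"older. By (a), it is reduced. Let $W$ be reduced and isospectral to $V$,
and let $t=1-c$ with $c$ from Proposition \ref{formula}. By (a) and \eqref{u}, on $K$ we have
$u=t\eta$ and hence $W=V+t\Delta$. Since $W^2-V^2$ has zero sum over $O_i$,
$$
2tI_i+t^2J_i=0,\qquad i=1,2.
$$
By (c), this forces $t=0$, and so $W=V$ along $z$. We normalize as in \eqref{normalization}.
Then $b_z^W=b_z^V$, and this function is non-zero by (b) and Lemma \ref{uniqueness}. Hence
$S\equiv1$ in Proposition \ref{multiplier}. By Lemma \ref{uniqueness}, $W=V$ along every homoclinic
orbit. Thus $W=V$ on $X_0$, and therefore on $X$.
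\QED

\subsection{Proof of Theorem \ref{dense}}
Let $W\ne V$ be reduced and isospectral to $V$, and let $c$ and $u$ be as in Proposition
\ref{formula}. If $c=1$, then $u$ vanishes on a dense set and $W=V$. So $t=1-c\ne0$, and the
continuous function $\eta=u/t$ satisfies
\begin{equation}\label{eta}
\eta(x)=\tfrac12\bigl(V(x)-V(x')\bigr)\quad\text{whenever } fx=fx'\text{ and }V(x)\ne V(x').
\end{equation}
This is impossible if $V$ takes three distinct values on a fiber, which proves the second claim.

Since branch points are dense, \eqref{eta} determines $\eta$ in terms of $V$ alone. We have
\begin{equation}\label{partner}
W=V+t\Delta,\quad\text{where }\Delta=\eta\circ f-\eta\not\equiv0 .
\end{equation}
Let $O$ be a periodic orbit on which $\Delta$ is not identically zero. Since $W^2-V^2$ has zero
sum over $O$ and $t\ne0$,
\begin{equation}\label{t}
t=-2\sum_{x\in O}V(x)\Delta(x)\Big/\sum_{x\in O}\Delta(x)^2 .
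\end{equation}
Thus $W$ is determined by $V$.
\QED

\subsection{Proof of Proposition \ref{example}}
Changing the symbol $x_0$ changes both $V(x)$ and $W(x)$, so all points are branch points.
Also, $V\ne W$ since $\alpha\ne\gamma$. To prove isospectrality we write
$$
\A_x(E)=\begin{pmatrix}1&-\gamma x_1\\0&1\end{pmatrix}
\begin{pmatrix}E&-1\\1&0\end{pmatrix}
\begin{pmatrix}1&0\\ \alpha x_0&1\end{pmatrix}.
$$
If $f^nx=x$, then regrouping the factors cyclically gives
$\tr\A^n_x=\tr\,(F_{x_{n-1}}\cdots F_{x_0})$, where
$$
F_{\pm1}=\begin{pmatrix}E&-1\\1&0\end{pmatrix}
\begin{pmatrix}1&0\\ \pm\alpha&1\end{pmatrix}
\begin{pmatrix}1&\mp\gamma\\0&1\end{pmatrix}\in SL(2,\C).
$$
The same holds for $\B$ with $\alpha$ and $\gamma$ interchanged. By a theorem of Fricke, see
\cite{H}, the trace of a word in two matrices $F,F'\in SL(2,\C)$ is a polynomial in $\tr F$,
$\tr F'$, and $\tr FF'$, and this polynomial depends only on the word. So it suffices to compare
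the traces of $\A$ and $\B$ at the two fixed points and on the orbit of period two. At the fixed
points $V=W=\pm(\alpha+\gamma)$. On the orbit of period two each function takes the values
$\pm(\alpha-\gamma)$, and both traces equal $E^2-(\alpha-\gamma)^2-2$. By Lemma \ref{traces},
$V$ and $W$ are isospectral.
\QED

\section{Proof of Theorem \ref{analytic}}

Constants are spectrally rigid. If $V=V_0\circ f^k$ is real analytic or a trigonometric
polynomial, then so is $V_0$. Hence we may assume that $V$ is reduced.

\subsection{Proof of (i)}
The set $Y=\{(x,x'):fx=fx'\}$ is a compact analytic manifold, and $(x,x')\mapsto x$ is a covering
of $X$ with $d$ sheets. Let $Y_0$ be the union of those components of $Y$ on which $V(x)=V(x')$
identically. Since $X$ is connected, $Y_0$ covers $X$ with a constant number $k$ of sheets.
We have $1\le k<d$, as $Y_0$ contains the diagonal and $V$ is reduced. On the other components the
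zero set of $V(x)-V(x')$ is closed and nowhere dense. So for $y$ in an open dense set, $V$ takes
exactly $d/k\ge2$ values on $f^{-1}(y)$, each of them $k$ times. In particular, branch points are
dense. By Theorem \ref{dense}, $V$ is spectrally rigid unless $d=2k$. This settles the case of
odd degree.

It remains to consider $f(x)=dx$ with $d=2k\ge4$. Suppose that a reduced $W\ne V$ is isospectral
to $V$. The components of $Y$ are the circles $x'=x+j/d$, and those in $Y_0$ correspond to a
subgroup of index two in $\Z/d\Z$. So $V$ has period $2/d=1/k$. By \eqref{eta} and continuity,
$\eta(x)=\frac12(V(x)-V(x+1/d))$, and by \eqref{partner} the function $W$ also has period $1/k$.
Thus $V(x)=\tilde V(kx)$ and $W(x)=\tilde W(kx)$, where $\tilde V$ is analytic and $\tilde V$,
$\tilde W$ are distinct and reduced.

Multiplication by $k$ commutes with $f$. It permutes the fixed points of $f^n$, since $k$ is
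coprime to $d^n-1$. Hence $\tilde V$ and $\tilde W$ are isospectral, and the whole argument applies
to them. By induction, $V$ has period $k^{-n}$ for every $n$. So $V$ is constant, a contradiction.
\QED

\subsection{Proof of (ii)}
We use the following observation. If a trigonometric polynomial $g$ has zero sums over periodic
orbits, then $g=G\circ f-G$ by (E4). For odd $k$ the Fourier coefficients then satisfy
$$
\sum_{j=0}^n\hat g(2^jk)=-\hat G(2^nk)\to0\quad\text{as }n\to\infty .
$$
Therefore, for such $g$,
\begin{equation}\label{fourier}
\hat g(k)=0\quad\text{whenever $k$ is odd and }\deg g<2k .
\end{equation}

The function $\eta(x)=\frac12(V(x)-V(x+1/2))$ is a non-zero trigonometric polynomial with only
odd frequencies. Let $m$ be its degree. It has finitely many zeros, so branch points are dense.
Suppose that a reduced $W\ne V$ is isospectral to $V$. Then \eqref{partner} holds with this $\eta$
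and with $t=1-c$, where $c\ne0,1$. The function $V-\eta-c\,\eta\circ f$ has only even frequencies,
so it equals $\xi\circ f$ for a trigonometric polynomial $\xi$. Writing $\eta_1=\eta\circ f$ and
$\xi_1=\xi\circ f$, we get
$$
V=\eta+c\,\eta_1+\xi_1\quad\text{and}\quad W=c\,\eta+\eta_1+\xi_1 .
$$
It follows that
$$
W^2-V^2=(1-c^2)(\eta_1^2-\eta^2)+2(1-c)(\eta_1\xi_1-\eta\,\xi_1).
$$
By Lemma \ref{traces}, $\eta_1\xi_1-\eta\,\xi_1$ has zero sums over periodic orbits. Suppose that
$\xi$ has degree $l\ge1$. Then $\eta\,\xi_1$ has only odd frequencies and has degree $k=m+2l$, while
$\eta_1\xi_1$ has only even frequencies and has degree $2m+2l<2k$. This contradicts
\eqref{fourier}. So $\xi$ is constant, and subtracting it from $V$ and $W$ we may assume that
$\xi=0$. Then
$$
W^3-V^3=(1-c^3)(\eta_1^3-\eta^3)+3c(1-c)(\eta\,\eta_1^2-\eta^2\eta_1).
$$
So $\eta\,\eta_1^2-\eta^2\eta_1$ has zero sums over periodic orbits. Its first term has odd degree
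$5m$ and its second term has degree $4m$. This again contradicts \eqref{fourier}.
\QED

\subsection{Proof of (iii)}
The analytic function $V(x)-V(x+1/2)$ is not identically zero, so branch points are dense.
Suppose that $\la V$ is not spectrally rigid for infinitely many $\la$. When $V$ is replaced by
$\la V$ with $\la\ne0$, the function $\Delta$ in \eqref{partner} is multiplied by $\la$, and the
number $t$ in \eqref{t} does not change. Hence there is one reduced analytic function
$W=V+t\Delta\ne V$ such that $\la V$ and $\la W$ are isospectral for infinitely many $\la$.

Let $f^nx=x$. The traces of the cocycles of $\la V$ and $\la W$ over this orbit are polynomials
in $(E,\la)$ that agree for infinitely many $\la$, so they are equal. Their terms of total degree
$n$ give
$$
\prod_{j=0}^{n-1}\bigl(E-\la V(f^jx)\bigr)=\prod_{j=0}^{n-1}\bigl(E-\la W(f^jx)\bigr).
$$
Thus $V$ and $W$ take the same values, with multiplicities, on each periodic orbit.

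Let $\psi:\R\to[0,\infty)$ be a Lipschitz function that vanishes near $V(0)=W(0)$. By (E4),
$\psi\circ W-\psi\circ V=G\circ f-G$ for a continuous function $G$. We regard $V$, $W$, and $G$ as
$1$-periodic functions on $\R$. Then
$$
G(x)-G(0)=\sum_{j\ge1}(\psi\circ W-\psi\circ V)(2^{-j}x),
$$
where the sum has finitely many non-zero terms. The identity $G(x)=G(x+1)$ becomes
\begin{equation}\label{multiset}
\begin{aligned}
&\sum_{j\ge1}\Bigl(\psi\bigl(W(2^{-j}x)\bigr)+\psi\bigl(V(2^{-j}(x+1))\bigr)\Bigr)\\
&\qquad=\sum_{j\ge1}\Bigl(\psi\bigl(V(2^{-j}x)\bigr)+\psi\bigl(W(2^{-j}(x+1))\bigr)\Bigr).
\end{aligned}
\end{equation}

The function $h(x)=W(x/2)$ is different from each of the functions $V(2^{-j}x)$ and
$W(2^{-j}(x+1))$, $\,j\ge1$. For $j=1$ this holds because $W\ne V$ and $W$ is reduced. For $j\ge2$ it
holds because $h$ has period $2$, while these functions do not, as $V$ and $W$ are reduced.
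By analyticity, there is $x$ such that $h(x)$ differs from $V(0)$ and from the values at $x$ of
all these countably many functions. These values accumulate only at $V(0)$. So we can choose $\psi$
that vanishes at all of them and has $\psi(h(x))=1$. Then the left hand side of \eqref{multiset}
is positive and the right hand side is zero. This contradiction completes the proof.
\QED

\end{document}
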